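\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vJ}{\vc{J}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vn}{\vc{n}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\tM}{\mathbb{M}}
\newcommand{\tW}{\mathbb{W}}
\newcommand{\tL}{\mathbb{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\Ov}[1]{\overline{#1}}
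\newcommand{\ep}{\varepsilon}


\begin{document}

\title{A short proof of ill posedness for the Euler-Korteweg-Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donatelli, Feireisl and Marcati proved that the Euler-Korteweg-Poisson system on the three-dimensional torus has infinitely many weak solutions with bounded energy density for all sufficiently smooth initial data, even in the presence of vacuum. We give a short and self-contained proof of this theorem. The density is given by a formula, and the momentum is the sum of a geometrically convergent series of explicit waves. Each family of waves removes a fixed fraction of the Reynolds stress and leaves the prescribed kinetic energy unchanged at every point. No convex hull, category argument, Whitney decomposition or Helmholtz projection is needed.
\end{abstract}

\section{Introduction}
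\label{i}

The density $\vr=\vr(t,x)$ and the momentum $\vJ=\vJ(t,x)$ of an inviscid fluid driven by capillary and electrostatic forces obey the \textsc{Euler-Korteweg-Poisson system}
\begin{equation}\label{i1}
\partial_t\vr+\Div\vJ=0,
\end{equation}
\begin{equation}\label{i2}
\partial_t\vJ+\Div\left(\frac{\vJ\otimes\vJ}{\vr}\right)+\Grad p(\vr)
=-\alpha\vJ+\vr\Grad\left(K(\vr)\Del\vr+\frac12K'(\vr)|\Grad\vr|^2\right)+\vr\Grad V,
\end{equation}
\begin{equation}\label{i3}
\Del V=\vr-\Ov{\vr}.
\end{equation}
Here $p$ is the pressure, $K>0$ the capillarity and $\alpha\ge0$ a damping constant. A constant $K$ describes a classical capillary fluid, while $K$ proportional to $1/\vr$ gives quantum hydrodynamics, see Antonelli and Marcati \cite{AM}. We work on the torus $\Omega=\R^3/\mathbb{Z}^3$ and on an arbitrary bounded time interval $[0,T]$, and we prescribe
\begin{equation}\label{i4}
\vr(0,\cdot)=\vr_0,\qquad \vJ(0,\cdot)=\vJ_0.
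\end{equation}
In terms of $\chi(\vr)=\vr K(\vr)$, the capillary force in \eqref{i2} is the divergence of the Korteweg tensor
\begin{equation}\label{i5}
\cK=\Big[\chi(\vr)\Del\vr+\frac12\chi'(\vr)|\Grad\vr|^2\Big]\tI-4\chi(\vr)\Grad\sqrt{\vr}\otimes\Grad\sqrt{\vr}.
\end{equation}

\subsection{Energy}

The energy density of the system is
\[
E(\vr,\Grad\vr,\vJ)=\frac12\frac{|\vJ|^2}{\vr}+P(\vr)+2\chi(\vr)|\Grad\sqrt{\vr}|^2+\frac12|\Grad V|^2,
\qquad P(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\,{\rm d}z.
\]
The solutions considered below have $E$ bounded \emph{pointwise}, and not merely in the mean. This forces the momentum to decay like $\sqrt{\vr}$ near the vacuum.

\subsection{Weak solutions}

We use the notion of solution of Donatelli, Feireisl and Marcati \cite[Definition 1.1]{DFM}, who normalize $\alpha=1$.

\begin{Definition}\label{Di1}
A pair $[\vr,\vJ]$ with components in $C_{\rm weak}([0,T];L^2(\Omega))\cap L^\infty((0,T)\times\Omega)$ is a \emph{bounded energy weak solution} of \eqref{i1}--\eqref{i4} if the following conditions hold.
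\begin{itemize}
\item $\vr(t,\cdot)>0$ a.e.\ in $\Omega$ for every $t\in(0,T)$, $\Grad\vr$ is bounded, and \eqref{i4} is satisfied.
\item There is a constant $\Ov{E}$ such that $E(\vr,\Grad\vr,\vJ)\le\Ov{E}$ a.e.\ in $(0,T)\times\Omega$.
\item For all $0\le\tau_1<\tau_2\le T$ and all smooth scalar $\phi$ and vector valued $\varphi$ on $[0,T]\times\Omega$,
\begin{equation}\label{i6}
\int_\Omega\vr\phi\dx\,\Big|_{t=\tau_1}^{t=\tau_2}
=\int_{\tau_1}^{\tau_2}\!\!\int_\Omega\big(\vr\,\partial_t\phi+\vJ\cdot\Grad\phi\big)\dx\dt,
\end{equation}
\begin{equation}\label{i7}
\begin{split}
\int_\Omega\vJ\cdot\varphi\dx\,\Big|_{t=\tau_1}^{t=\tau_2}
={}&\int_{\tau_1}^{\tau_2}\!\!\int_\Omega\Big(\frac{\vJ\otimes\vJ}{\vr}+p(\vr)\tI-\cK\Big):\Grad\varphi\dx\dt\\
&+\int_{\tau_1}^{\tau_2}\!\!\int_\Omega\big(\vJ\cdot\partial_t\varphi-\alpha\vJ\cdot\varphi+\vr\Grad V\cdot\varphi\big)\dx\dt.
\end{split}
\end{equation}
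\end{itemize}
Here $V(t,\cdot)$ is the solution of \eqref{i3} with zero mean, $\Ov{\vr}=\int_\Omega\vr_0\dx$, and the term $\chi(\vr)\Del\vr\,\Div\varphi$ in $\cK:\Grad\varphi$ is understood as $-\Grad\vr\cdot\Grad(\chi(\vr)\Div\varphi)$.
\end{Definition}

The main theorem of \cite{DFM} asserts that all sufficiently smooth data generate infinitely many such solutions. It belongs to the line of work started by De Lellis and Sz\'ekelyhidi \cite{DS1,DS2} and continued for compressible fluids by Chiodaroli \cite{Ch} and by Chiodaroli, Feireisl and Kreml \cite{CFK}.

The proof in \cite{DFM} has four stages. First, the density is found by Schauder's theorem. Second, a Helmholtz decomposition and a change of unknowns turn \eqref{i2} into an incompressible Euler system with singular coefficients. Third, the oscillatory lemma of \cite{DS2} is extended to such coefficients by scaling and a Whitney decomposition; that lemma itself rests on the description of a convex hull, on Carath\'eodory's theorem and on a third order potential. Finally, Baire's theorem selects the solutions. Feireisl \cite{Fe} recovers the result from an abstract theorem based on the same lemma and the same category argument. The later schemes of Chen, Vasseur and Yu \cite{CVY} and of Boutros, Markfelder and Titi \cite{BMT}, designed for other systems, also go through convex hulls.

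Demmel and Wiedemann \cite{DW} have recently found a much shorter iteration for the incompressible Euler system. They oscillate along the leading eigenvector of the Reynolds stress, so that the defect decays geometrically and the iterates converge strongly in $L^2$. As they point out, this is possible because they need no pointwise control of the energy. Their scheme therefore gives neither the bound on $\vJ$ nor the bound on $E$ required in Definition \ref{Di1}.

We use the same strategy of iteration, for which \cite{DW} is the closest precedent, and show that pointwise control can be kept without making it longer. The proof rests on three observations.
\begin{itemize}
\item In three dimensions, the second order potential in \cite{DW} has a variant, \eqref{o1} below, whose stress is \emph{exactly traceless}. This yields the pointwise bounds. The damping enters the same formula as a lower order term.
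\item With a traceless stress, the admissible amplitudes form an interval that may be very asymmetric. A profile oscillating between its \emph{endpoints} still removes a fixed fraction of the defect, however large the velocity or small the density. For this reason the vacuum needs no special treatment.
\item A density compatible with the data can be written down in Lagrangian coordinates.
\end{itemize}
Several other ingredients are known. Subsolutions and localization through potentials come from \cite{DS1,DS2}, and we fix the density in advance as in \cite{CFK,DFM}. General positive definite stresses, measured by their trace, are used in \cite{CVY}. The algebraic identity \eqref{o3} appears in the proof of \cite[Lemma 3]{DS2}, where it serves to identify extreme points. Two-valued profiles are the simple laminates of the theory of differential inclusions, see e.g.\ M\"uller and \v{S}ver\'ak \cite{MS}. No result of these papers is used in the proofs.

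The theorem is stated in Section \ref{m}. In Section \ref{c} it is reduced to an oscillatory lemma, which is proved in Section \ref{o}. Section \ref{d} is not needed for the main result; it derives in a few lines the theorem of \cite{DFM} on non-uniqueness of dissipative solutions.

\section{Ill posedness in the class of weak solutions}
\label{m}

As in \cite{DFM}, we assume
\begin{equation}\label{m1}
p\in C^1[0,\infty)\cap C^2(0,\infty),\quad p(0)=0,\qquad \chi\in C^2[0,\infty),\quad \chi>0\ \mbox{in}\ (0,\infty).
\end{equation}
Our goal is the following result, which is \cite[Theorem 2.1]{DFM}.

\begin{Theorem}\label{Tm1}
Let $T>0$ and $\alpha\ge0$, let \eqref{m1} hold, and let
\begin{equation}\label{m2}
\vr_0=r_0^2,\quad r_0\in C^2(\Omega),\quad {\rm meas}\,\{x\in\Omega\ |\ r_0(x)=0\}=0,
\end{equation}
\begin{equation}\label{m3}
\vJ_0=\vr_0\vc{U}_0,\quad \vc{U}_0\in C^3(\Omega;\R^3).
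\end{equation}
Then problem \eqref{i1}--\eqref{i4} has infinitely many bounded energy weak solutions in $(0,T)$.
\end{Theorem}

\section{Convex integration}
\label{c}

All the solutions will share one density, which we now define. Let $\Ov{\vc{U}}=\Ov{\vr}^{\,-1}\int_\Omega\vJ_0\dx$. Choose $\ep>0$ so that $\ep\vc{U}_0$ has Lipschitz constant at most $1/2$, and set
\[
X(t,y)=y+\Ov{\vc{U}}\int_0^te^{-\alpha s}\,{\rm d}s+\ep\sin(t/\ep)\big(\vc{U}_0(y)-\Ov{\vc{U}}\big).
\]
Each $X(t,\cdot)$ differs from the identity by a periodic contraction. Hence it is a diffeomorphism of $\Omega$ with positive Jacobian, and its inverse is of class $C^3$ in $(t,x)$. Define $r$ and $\vc{u}$, of class $C^2$ on $[0,T]\times\Omega$, by
\[
r(t,X(t,y))=\frac{r_0(y)}{\sqrt{\det\nabla_yX(t,y)}},\qquad \vc{u}(t,X(t,y))=\partial_tX(t,y),
\]
and put
\[
\vr=r^2,\qquad \tilde{\vJ}=\vr\vc{u}.
\]
The pair $[\vr,\tilde{\vJ}]$ satisfies \eqref{i4}. By a change of variables, $\int_\Omega\vr\phi\dx=\int_\Omega\vr_0\,\phi(X)\dy$ for every smooth $\phi=\phi(x)$. Differentiating in time we get the first of the relations
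\begin{equation}\label{c1}
\partial_t\vr+\Div\tilde{\vJ}=0,\qquad
\int_\Omega\tilde{\vJ}\dx=\int_\Omega\vr_0\,\partial_tX\dy=e^{-\alpha t}\int_\Omega\vJ_0\dx;
\end{equation}
the second holds because $\int_\Omega\vr_0(\vc{U}_0-\Ov{\vc{U}})\dy=0$.

The zero set of $\vr(t,\cdot)$ is the image of a null set under $X(t,\cdot)$, so it is null for every $t$. In particular, the open set
\[
Q_+=\{(t,x)\in(0,T)\times\Omega\ |\ \vr(t,x)>0\}
\]
has full measure. On $Q_+$ we have $\Grad\sqrt{\vr}=\pm\Grad r$, so $\cK$ extends continuously to $[0,T]\times\Omega$. Since $\vr$ is $C^2$, the two readings of $\cK:\Grad\varphi$ in Definition \ref{Di1} have the same integral.

Let $\Del^{-1}$ be the inverse Laplacian on functions with zero mean. The Green function of $\Omega$ has an integrable gradient, so $\Grad\Del^{-1}$ preserves continuity on $[0,T]\times\Omega$. Thus $\Grad V=\Grad\Del^{-1}(\vr-\Ov{\vr})$ is continuous. Moreover, \eqref{m1} gives $|P(\vr)|\le C\vr|\log\vr|$ on the range of $\vr$. Consequently,
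\begin{equation}\label{c2}
P(\vr)+2\chi(\vr)|\Grad\sqrt{\vr}|^2+\tfrac12|\Grad V|^2\quad\mbox{is bounded.}
\end{equation}

\subsection{Subsolutions}

For a vector field $\vJ$ and a symmetric matrix field $\tM$, the \emph{Reynolds stress} is
\[
\cR[\vJ,\tM]=\tM-\frac{\vJ\otimes\vJ}{\vr}.
\]
We write $\cR>0$ if this matrix is positive definite. A \emph{subsolution} is a pair
\[
\vJ\in C^1([0,T]\times\Omega;\R^3),\qquad \tM\in C([0,T]\times\Omega;\R^{3\times3}_{\rm sym})
\]
such that $\vJ(0,\cdot)=\vJ_0$, $\cR[\vJ,\tM]>0$ in $Q_+$, and
\begin{equation}\label{c3}
\partial_t\vr+\Div\vJ=0,\qquad \partial_t\vJ+\alpha\vJ+\Div\big(\tM+p(\vr)\tI-\cK\big)=\vr\Grad V
\end{equation}
in the sense of distributions. A subsolution satisfies \eqref{i6}, and it satisfies \eqref{i7} with $\tM$ in place of $\vJ\otimes\vJ/\vr$.

To find one, consider the continuous field $\vc{g}=\vr\Grad V-\partial_t\tilde{\vJ}-\alpha\tilde{\vJ}$. It has zero mean at each time, by \eqref{c1} and the identity
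\[
\vr\Grad V=\Div\Big(\Grad V\otimes\Grad V-\tfrac12|\Grad V|^2\tI+\Ov{\vr}V\tI\Big).
\]
With $\vc{h}=\Del^{-1}\vc{g}$, the tensor $\mathbb{S}=\Grad\vc{h}+\Grad^t\vc{h}-(\Div\vc{h})\tI$ is continuous and symmetric, and $\Div\mathbb{S}=\vc{g}$. Therefore $\tilde{\vJ}$ and
\begin{equation}\label{c4}
\tM_\Lambda=\mathbb{S}+\cK-p(\vr)\tI+\Lambda\tI
\end{equation}
solve \eqref{c3} for any constant $\Lambda$. As $\tilde{\vJ}\otimes\tilde{\vJ}/\vr=\vr\vc{u}\otimes\vc{u}$ is bounded, \emph{$[\tilde{\vJ},\tM_\Lambda]$ is a subsolution for all large $\Lambda$.}

\subsection{Proof of Theorem \ref{Tm1} by convex integration}

We measure the distance from being a solution by the \emph{defect}
\[
D[\vJ,\tM]=\int_{Q_+}\tr\cR[\vJ,\tM]\dx\dt=\int_{Q_+}\Big(\tr\tM-\frac{|\vJ|^2}{\vr}\Big)\dx\dt.
\]
It is positive and finite for every subsolution. The next \emph{oscillatory lemma}, proved in Section \ref{o}, lowers it by a fixed factor.

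\begin{Lemma}\label{Losc}
For every subsolution $[\vJ,\tM]$ there are $\vw\in C^\infty_c(Q_+;\R^3)$ and $\tW\in C^\infty_c(Q_+;\R^{3\times3}_{\rm sym})$ with $\tr\tW=0$ such that $[\vJ+\vw,\tM+\tW]$ is a subsolution and
\begin{equation}\label{c5}
D[\vJ,\tM]-D[\vJ+\vw,\tM+\tW]\ \ge\ \frac12\int_{Q_+}\frac{|\vw|^2}{\vr}\dx\dt\ \ge\ \frac1{36}D[\vJ,\tM].
\end{equation}
\end{Lemma}

\begin{Proposition}\label{Pc1}
For every subsolution $[\vJ^0,\tM^0]$ there is a bounded energy weak solution $[\vr,\vJ]$ of \eqref{i1}--\eqref{i4} such that
\begin{equation}\label{c6}
\frac{|\vJ|^2}{\vr}=\tr\tM^0\ \mbox{ a.e.\ in }(0,T)\times\Omega,\qquad \vJ(T,\cdot)=\vJ^0(T,\cdot).
\end{equation}
\end{Proposition}

\begin{proof}
{\bf Step 1.} Repeated use of Lemma \ref{Losc} gives subsolutions $[\vJ^j,\tM^j]$ with $\tr\tM^j=\tr\tM^0$. By \eqref{c5}, their defects $D_j$ satisfy
\[
D_j\le\Big(\frac{35}{36}\Big)^jD_0,\qquad \Big\|\frac{\vJ^{j+1}-\vJ^j}{\sqrt{\vr}}\Big\|^2_{L^2(Q_+)}\le2D_j.
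\]
Hence $\vJ^j/\sqrt{\vr}$ converges in $L^2(Q_+)$ to a limit, which we write as $\vJ/\sqrt{\vr}$. The norm of a positive definite matrix is at most its trace, so $\cR[\vJ^j,\tM^j]\to0$ in $L^1(Q_+)$. Since $\vr$ is bounded and $Q_+$ has full measure, we obtain
\begin{equation}\label{c7}
\vJ^j\to\vJ\ \mbox{ in }L^2((0,T)\times\Omega),\qquad
\tM^j\to\frac{\vJ\otimes\vJ}{\vr}\ \mbox{ in }L^1((0,T)\times\Omega).
\end{equation}
Taking traces gives the first part of \eqref{c6}. Thus $\vJ$ is bounded and, by \eqref{c2}, so is the energy density.

\medskip
{\bf Step 2.} As $\tr\cR[\vJ^j,\tM^j]>0$, we have $|\vJ^j|^2\le\vr\tr\tM^0$ in $Q_+$, and by continuity everywhere. So the $\vJ^j$ are uniformly bounded. For smooth $\varphi=\varphi(x)$ and any $\tau\in[0,T]$, equation \eqref{c3} yields
\[
\int_\Omega(\vJ^j-\vJ^l)(\tau,\cdot)\cdot\varphi\dx
=\int_0^\tau\!\!\int_\Omega\Big((\tM^j-\tM^l):\Grad\varphi-\alpha(\vJ^j-\vJ^l)\cdot\varphi\Big)\dx\dt.
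\]
By \eqref{c7}, this tends to zero uniformly in $\tau$ as $j,l\to\infty$. It follows that $\vJ^j$ converges in $C_{\rm weak}([0,T];L^2(\Omega;\R^3))$, necessarily to a representative of $\vJ$. The values at $t=0$ and $t=T$ do not depend on $j$, and are inherited by $\vJ$. Together with \eqref{c7}, this convergence allows us to pass to the limit in the integral identities satisfied by $[\vJ^j,\tM^j]$, and we obtain \eqref{i6} and \eqref{i7} for all $\tau_1<\tau_2$. The conditions on $\vr$ in Definition \ref{Di1} were checked at the beginning of this section.
\end{proof}

Now apply Proposition \ref{Pc1} to $[\tilde{\vJ},\tM_\Lambda]$ for each large $\Lambda$. The resulting solutions are pairwise distinct, because $|\vJ|^2/\vr=\tr\tM_\Lambda$ is strictly increasing in $\Lambda$. This proves Theorem \ref{Tm1}, subject to Lemma \ref{Losc}.

\section{Oscillatory lemma}
\label{o}

We fix a subsolution $[\vJ,\tM]$ and abbreviate $\cR=\cR[\vJ,\tM]$, $D=D[\vJ,\tM]$. The mean value of a $1$-periodic function $f$ is denoted by $\langle f\rangle$.

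\subsection{Traceless waves}
\label{TW}

Let $\vxi,\vn\in\R^3$ be orthonormal, let $c\in\R$, and let $f$ be smooth and $1$-periodic with $\langle f\rangle=0$. Take a periodic $F$ with $F''=f$, and put
\[
\vc{k}=\vn+\vxi\times\vn,\qquad \theta=\vc{k}\cdot x-ct,\qquad \tL=c\,(\vn\otimes\vxi+\vxi\otimes\vn).
\]
Note that $\vn\cdot\vc{k}=1$ and $\vn\times\vc{k}=\vxi$. Let $\zeta$ be a smooth function supported in a small ball of $(0,T)\times\Omega$, which we identify with a ball of $\R^4$. For $\lambda\ge1$ define
\begin{equation}\label{o1}
\vc{a}=\vn\times\Grad\big(\lambda^{-2}\zeta F(\lambda\theta)\big),\qquad
\vw=(\vn\cdot\Grad)\vc{a},\qquad
\tW=-(\partial_t+\alpha)(\vn\otimes\vc{a}+\vc{a}\otimes\vn).
\end{equation}
We have $\Div\vc{a}=0$ and $\vn\cdot\vc{a}=0$. In particular $\Div(\vn\otimes\vc{a}+\vc{a}\otimes\vn)=\vw$, and therefore
\[
\Div\vw=0,\qquad \partial_t\vw+\alpha\vw+\Div\tW=0,\qquad \tr\tW=0.
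\]
Thus \emph{adding $[\vw,\tW]$ to $[\vJ,\tM]$ preserves the equations \eqref{c3}, the initial datum, and the trace of $\tM$.} In \eqref{o1}, only the terms in which two derivatives fall on $F(\lambda\theta)$ are of order one. Hence, uniformly in $(t,x)$,
\begin{equation}\label{o2}
\vw=\zeta f(\lambda\theta)\,\vxi+O(\lambda^{-1}),\qquad \tW=\zeta f(\lambda\theta)\,\tL+O(\lambda^{-1}).
\end{equation}

\subsection{Choice of the wave near a point}
\label{CW}

Fix a point $z\in Q_+$. Until further notice, $\vr$, $\vJ$, $\tM$ and $\cR$ are evaluated at $z$. Let $\mu\ge\frac13\tr\cR$ be the largest eigenvalue of $\cR$ and $\vxi$ a corresponding unit eigenvector. Write
\[
\frac{\vJ}{\vr}=b\,\vxi+c\,\vn,
\]
where $\vn$ is a unit vector orthogonal to $\vxi$, and let $\tL$ be as in Section \ref{TW}. Expanding the tensor product we find
\begin{equation}\label{o3}
\cR[\vJ+s\vxi,\tM+s\tL]=\cR-\Big(2bs+\frac{s^2}{\vr}\Big)\vxi\otimes\vxi\qquad\mbox{for all }s\in\R.
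\end{equation}
Only the eigenvalue $\mu$ changes, so this matrix is positive definite for $s$ in the interval
\[
I=\Big\{s\in\R\ \Big|\ 2bs+\frac{s^2}{\vr}\le\frac\mu2\Big\}=[s_-,s_+].
\]
The endpoints are the roots of a quadratic equation, whence
\[
s_-<0<s_+,\qquad -s_-s_+=\frac{\vr\mu}{2}.
\]

Consider the $1$-periodic step function equal to $s_+$ on a fraction $-s_-/(s_+-s_-)$ of the period, and to $s_-$ on the rest. Its mean is zero and its mean square is $-s_-s_+$. Mollifying it, we obtain a smooth periodic $f:\R\to I$ with
\[
\langle f\rangle=0,\qquad \frac{\langle f^2\rangle}{\vr}>\frac\mu3\ge\frac19\tr\cR.
\]

Now keep $\vxi,\vn,c,\tL,I,f$ fixed, and let $\vr$, $\vJ$, $\tM$ vary with the point again. By continuity and the compactness of $I$, there is a small open ball $B$ centered at $z$, with $\Ov{B}\subset Q_+$, such that
\begin{equation}\label{o4}
\cR[\vJ+s\vxi,\tM+s\tL]>0\ \mbox{ for all }s\in I,\qquad
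\frac{\langle f^2\rangle}{\vr}>\frac19\tr\cR\qquad\mbox{everywhere in }\Ov{B}.
\end{equation}

\begin{Remark}
The product $s_-s_+$ does not depend on $b$, and this is why the gain in \eqref{c5} is linear in the defect. For small $\mu$ and $b\neq0$, a symmetric profile with values in $I$ has amplitude of order at most $\mu/|b|$. It would give a gain quadratic in the defect, as in \cite[Lemma 3.1]{DFM}, which is too weak for the summation in Proposition \ref{Pc1}.
\end{Remark}

\subsection{A finite covering and the end of the proof}

Choose a compact subset of $Q_+$ on which the integral of $\tr\cR$ exceeds $D/2$. Cover it by finitely many balls $B_1,\dots,B_m$ from Section \ref{CW}, and label the data attached to $B_i$ by the index $i$. The open sets $O_i=B_i\setminus\bigcup_{l<i}\Ov{B}_l$ are disjoint and cover the compact set up to a null set. So there are $\zeta_i\in C_c^\infty(O_i)$, $0\le\zeta_i\le1$, with
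\begin{equation}\label{o5}
\sum_{i=1}^m\int_{Q_+}\zeta_i^2\,\tr\cR\dx\dt>\frac D2.
\end{equation}
Let $[\vw_\lambda,\tW_\lambda]$ be the sum of the $m$ corresponding waves \eqref{o1}. Their supports are disjoint and lie in $Q_+$, and $\tr\tW_\lambda=0$.

Since $I_i$ is an interval containing $0$, the function $\zeta_if_i(\lambda\theta_i)$ takes values in $I_i$. The matrices in \eqref{o4} are uniformly positive definite on the compact set $\Ov{B}_i\times I_i$, and $\vr$ is bounded away from zero on $\Ov{B}_i$. Hence the errors in \eqref{o2} do not destroy positivity, and $[\vJ+\vw_\lambda,\tM+\tW_\lambda]$ is a subsolution for all large $\lambda$.

By the Riemann-Lebesgue lemma, $f_i(\lambda\theta_i)\to0$ and $f_i^2(\lambda\theta_i)\to\langle f_i^2\rangle$ weakly-$*$ in $L^\infty(B_i)$ as $\lambda\to\infty$. Using \eqref{o2}, \eqref{o4} and \eqref{o5}, we get
\[
\int_{Q_+}\frac{\vJ\cdot\vw_\lambda}{\vr}\dx\dt\to0,\qquad
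\int_{Q_+}\frac{|\vw_\lambda|^2}{\vr}\dx\dt\to\sum_{i=1}^m\int_{Q_+}\zeta_i^2\frac{\langle f_i^2\rangle}{\vr}\dx\dt>\frac D{18}.
\]
Finally, because $\tW_\lambda$ is traceless,
\[
D-D[\vJ+\vw_\lambda,\tM+\tW_\lambda]=\int_{Q_+}\frac{|\vw_\lambda|^2+2\vJ\cdot\vw_\lambda}{\vr}\dx\dt.
\]
Both inequalities in \eqref{c5} therefore hold for large $\lambda$. This completes the proof of Lemma \ref{Losc}, and with it the proof of Theorem \ref{Tm1}. \qed

\section{Dissipative weak solutions}
\label{d}

A bounded energy weak solution is called \emph{dissipative} if, for a.a.\ $t\in(0,T)$,
\begin{equation}\label{d1}
\int_\Omega E(\vr,\Grad\vr,\vJ)(t,\cdot)\dx+\alpha\int_0^t\!\!\int_\Omega\frac{|\vJ|^2}{\vr}\dx\,{\rm d}s
\le\int_\Omega E(\vr_0,\Grad\vr_0,\vJ_0)\dx.
\end{equation}
Since Proposition \ref{Pc1} prescribes the kinetic energy, it also yields \cite[Theorem 5.2]{DFM}. We use the device of Chen, Vasseur and Yu \cite{CVY}, which consists in gluing two solutions and shifting the initial time.

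\begin{Theorem}\label{Td1}
Let $T>0$, $\alpha\ge0$, and assume \eqref{m1}, \eqref{m2}. Then there is $\vJ_0\in L^\infty(\Omega;\R^3)$ for which problem \eqref{i1}--\eqref{i4} has infinitely many dissipative weak solutions in $(0,T)$.
\end{Theorem}

\begin{proof}
Take $\vc{U}_0=0$ in Section \ref{c}. Then $\vr\equiv\vr_0$, $\tilde{\vJ}=0$, and $\tM_\Lambda$ does not depend on time. Fix a large $\Lambda$ and put $\kappa_*=\int_\Omega\tr\tM_\Lambda\dx>0$. On any compact time interval, and for any continuous function $\kappa(t)\ge\kappa_*$, the pair $[0,\tM_\Lambda+\frac13(\kappa(t)-\kappa_*)\tI]$ is a subsolution. Proposition \ref{Pc1} gives a weak solution whose momentum vanishes at both ends of the interval and satisfies
\begin{equation}\label{d2}
\int_\Omega\frac{|\vJ|^2}{\vr_0}(t,\cdot)\dx=\kappa(t)\quad\mbox{for a.a. }t.
\end{equation}

Let $A=2\kappa_*e^{4\alpha T}$. Fix such a solution on $[0,T]$ with $\kappa=Ae^{-2\alpha t}$. For each $\beta\in[\frac12,1]$, continue it by one on $[T,2T]$ with $\kappa=\beta Ae^{-2\alpha t}$. Both momenta vanish at $t=T$, so we obtain a weak solution $[\vr_0,\vJ_\beta]$ on $[0,2T]$. Choose $\tau\in(0,T)$ at which \eqref{d2} holds, and let $\vJ_0=\vJ_\beta(\tau,\cdot)$. This field is bounded and independent of $\beta$.

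The shifted solutions $\vJ_\beta(\tau+t,\cdot)$, $0\le t\le T$, start from $\vJ_0$, and they are pairwise distinct by \eqref{d2}. For each of them, the function $k(t)=\int_\Omega|\vJ_\beta(\tau+t,\cdot)|^2/\vr_0\dx$ satisfies $k(t)\le k(0)e^{-2\alpha t}$ a.e. Hence
\[
\frac12k(t)+\alpha\int_0^tk(s)\,{\rm d}s\le\frac12k(0)\quad\mbox{for a.a. }t\in(0,T).
\]
The other terms of the energy are constant in time, and \eqref{d1} follows.
\end{proof}

\end{document}
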